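# Classifying and testing Horndeski gravity as dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all shift-symmetric Horndeski theories whose scalar charge reproduces exactly the expansion of a dust universe, and we test their linear perturbations analytically. Only two families admit a radiation era. The first has an arbitrary $G_4(X)$ and contains the derivative coupling to the Einstein tensor. Its stability today requires a tensor speed excess of at least about $10^{-4}$. The second has exactly the $\Lambda$CDM Friedmann equation for any matter content, but none of its charged solutions is stable back to the Big Bang. This obstruction cannot be moved to observable epochs. We construct a member of the second family that satisfies the GW170817 bound and is stable from above the Planck temperature to the infinite future. Its linear perturbations tend to those of $\Lambda$CDM as its single new parameter tends to zero.

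## I. Introduction

The arrival times of GW170817 and of its gamma-ray counterpart give $-3\times10^{-15}\le c_T-1\le7\times10^{-16}$ for the speed of gravitational waves [1]. This has removed most late-time applications of the derivative couplings of Horndeski gravity [2,3]. One of them, $G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi$, had been proposed as a substitute for dark matter, because its conserved shift charge gravitates like dust in the matter era [4]. Casalino and Rinaldi [5] showed that the proposal fails regardless of the bound on $c_T$. The squared sound speed tends to $-1/3$ at early times, and the numerical matter power spectrum blows up (see [6] for other instabilities of this coupling). They left open which additional terms, if any, would cure the model.

The broadest analysis known to us is that of Diez-Tejedor, Flores and Niz [7]. They observed that, for constant $G_2$, any $G_4(X)$ gives the same dust behaviour, even with a beyond-Horndeski term. They found that some powers of $X$ avoid the early instability, and argued that no such model behaves precisely as cold dark matter. This leaves open the theories with general $G_2$, $G_3$ and $G_5$, and the possibility of approaching cold dark matter with arbitrary accuracy. Stable models that resemble dust only approximately are known [8,9]. Exact dust has been obtained outside the Horndeski class, from constraints or from a reduced diffeomorphism invariance [10]. Reconstructions such as [11] reproduce $\Lambda$CDM but retain ordinary dark matter.

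Here we treat the whole shift-symmetric Horndeski action and obtain four results.

1. The theories that mimic dust exactly and admit a radiation era form two families, which we call *quartic* and *pole*.
2. In the quartic family, stability today is incompatible with $|c_T^2-1|\lesssim10^{-15}$, for every $G_4(X)$.
3. In the pole family, no charged solution is stable back to $a=0$, whatever the value of $c_T$.
4. An explicit pole theory has exactly the $\Lambda$CDM background, meets the bound on $c_T$, and is stable at all sub-Planckian temperatures. Its linear perturbations converge to those of $\Lambda$CDM.

The first three extend the negative conclusion of [5] to every exact mimicker. The fourth answers the question left open there, at the level of the background and linear perturbations.

Section II collects the equations and Section III gives the classification. Section IV deals with stability, Section V with the evolution of the perturbations, and Section VI with the bound on $c_T$. The algebra behind the classification is in the Appendix.

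## II. The model

We consider the action

$$
\begin{aligned}
S=\int d^4x\sqrt{-g}\,\Big\{&G_2-G_3\Box\phi+G_4R+G_{4X}\big[(\Box\phi)^2-\phi_{;\mu\nu}\phi^{;\mu\nu}\big]+G_5G_{\mu\nu}\phi^{;\mu\nu}\\
&-\tfrac16G_{5X}\big[(\Box\phi)^3-3\Box\phi\,\phi_{;\mu\nu}\phi^{;\mu\nu}+2\phi_{;\mu}{}^{\nu}\phi_{;\nu}{}^{\alpha}\phi_{;\alpha}{}^{\mu}\big]\Big\}+S_m ,
\end{aligned}\tag{1}
$$

where the $G_i$ depend only on $X=-\partial_\mu\phi\,\partial^\mu\phi/2$. Matter is minimally coupled, has density $\rho_m$ and pressure $p_m$, and includes no dark matter.

The background is an expanding flat Robertson–Walker metric. We set $\psi=\dot\phi=\sqrt{2X}$ and assume that the $G_i$ are smooth on an open interval $I\subset(0,\infty)$ of values of $\psi$. A prime denotes $d/d\psi$, and a subscript $N$ denotes the derivative with respect to $N=\ln a$.

Up to a total derivative, the homogeneous Lagrangian is $a^3\ell$, where

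$$
\ell(\psi,H)=-\Lambda+l_0+l_1H+l_2H^2+l_3H^3,\tag{2}
$$

$$
l_0=G_2+\Lambda,\qquad l_1'=3\psi G_3',\qquad l_2=6(\psi G_4'-G_4),\qquad l_3=\psi^2G_5' .\tag{3}
$$

We have split off a cosmological constant $\Lambda$. In terms of the charge density $J=\ell_\psi$, the background equations [12] are

$$
\rho_m=\ell-\psi\ell_\psi-H\ell_H,\qquad \dot J=-3HJ,\qquad \frac{d\ell_H}{dt}=3(\rho_m+p_m+\psi J).\tag{4}
$$

They determine $\dot\psi$ and $\dot H$ when $\Delta\equiv\ell_{\psi\psi}\ell_{HH}-\ell_{\psi H}^2\ne0$.

For the perturbations we use the known kinetic and gradient coefficients of the tensor and scalar modes in the presence of matter [12,13]. With

$$
\Theta=-\tfrac16(\psi\ell_{\psi H}+H\ell_{HH}),\qquad \Sigma=\tfrac12(\psi^2\ell_{\psi\psi}+2\psi H\ell_{\psi H}+H^2\ell_{HH}),
$$

they read

$$
\mathcal G_T=-\frac{\ell_{HH}}6,\qquad \mathcal F_T=2G_4-l_3\frac{\dot\psi}{\psi},\qquad
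\mathcal G_S=\frac{\Sigma\,\mathcal G_T^2}{\Theta^2}+3\mathcal G_T=-\frac{\psi^2\mathcal G_T\Delta}{12\,\Theta^2},\tag{5}
$$

$$
\mathcal F_S=\frac1a\frac{d}{dt}\left(\frac{a\,\mathcal G_T^2}{\Theta}\right)-\mathcal F_T-\frac{\mathcal G_T^2(\rho_m+p_m)}{2\Theta^2}.\tag{6}
$$

We shall use these formulas only where $\Theta\neq0$. The functions employed in [5] are

$$
M_*^2=\mathcal G_T,\qquad \alpha_M=(\ln\mathcal G_T)_N,\qquad c_T^2=1+\alpha_T=\frac{\mathcal F_T}{\mathcal G_T},\qquad Q_s=\mathcal G_S,\qquad c_s^2=\frac{\mathcal F_S}{\mathcal G_S}.
$$

We call a solution *stable* when it has no ghost or gradient instability:

$$
\mathcal G_T>0,\qquad\mathcal F_T>0,\qquad\mathcal G_S>0,\qquad\mathcal F_S\ge0 .\tag{7}
$$

## III. Background evolution

The property that motivated [4,7] can be stated as follows. We call a theory a *dust mimicker* if, when $\Lambda$ and $p_m$ are set to zero, its solutions obey the Einstein–de Sitter law $\dot H=-3H^2/2$. We require this on an open set of initial data $(\psi,H)$ that has $\Delta\ne0$ and projects onto $I$. The abundance of dark matter is then an integration constant and not a parameter of the action.

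For $\Lambda=p_m=0$, the last two equations in (4) become

$$
\ell_{\psi\psi}\dot\psi+\ell_{\psi H}\dot H=-3H\ell_\psi,\qquad \ell_{\psi H}\dot\psi+\ell_{HH}\dot H=3(\ell-H\ell_H).
$$

Since $\ell-H\ell_H+\frac12H^2\ell_{HH}=l_0+l_3H^3$, Cramer's rule gives

$$
\frac\Delta3\Big(\dot H+\frac32H^2\Big)=\ell_{\psi\psi}\,(l_0+l_3H^3)-H\ell_{\psi H}\Big(\frac12H\ell_{\psi H}-\ell_\psi\Big).\tag{8}
$$

The right-hand side is a polynomial in $H$, so a theory is a mimicker exactly when all its coefficients vanish. Matching powers of $H$ in this way is the method used to classify self-tuning and cuscuton theories [14,15].

We solve the resulting equations in the Appendix. *Every mimicker has constant $G_3$ and, up to a total derivative, one of the following three forms. Conversely, each form is a mimicker where $\Delta\neq0$.*

**(A) The quartic family.** Here $G_2=-\Lambda$, $G_5$ is constant and $F(\psi)\equiv2G_4$ is arbitrary:

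$$
\ell=-\Lambda-3m(\psi)H^2,\qquad m=F-\psi F'.\tag{9}
$$

This is the Horndeski part of the class studied in [7]. The choice $F=1+k\psi^2$ is the model of [4,5] without the canonical kinetic term, which is negligible at large $H$.

**(B) The pole family.** With $\nu=\psi-c$,

$$
\ell=-\Lambda-3M^2H^2+f_0\,\nu+f_2\frac{H^2}{\nu}+f_3\frac{H^3}{\nu^2},\tag{10}
$$

where $c$, $M^2\neq0$ and $f_0,f_2,f_3$ are constants, and $(f_2,f_3)\ne(0,0)$. The Lagrangian fixes $G_4$ up to a multiple of $\psi$.

**(C) A screening family.** Here $l_0$ and $l_3$ are constant and $l_2$ is linear in $\psi$. Then $J=l_2'H^2$, so $H^2\propto a^{-3}$ whatever the matter content. There is no radiation era, and we discard this case.

The pole family has a much stronger property than the one we imposed. The last three terms in (10) are homogeneous of degree one in $(\nu,H)$. Euler's identity therefore turns the first equation in (4) into

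$$
3M^2H^2=\rho_m+\Lambda+\rho_c,\qquad \rho_c\equiv cJ\propto a^{-3}.\tag{11}
$$

This is exactly the $\Lambda$CDM Friedmann equation, for arbitrary matter and at all times. Conversely, (11) requires $(1-n)l_n-\nu l_n'=3M^2\delta_{n2}$, whose general solution is (10). For $M^2=0$, the Lagrangian (10) is among those found in [15] to have no propagating scalar on cosmological backgrounds. Adding the Einstein–Hilbert term turns its charge into dust.

## IV. Stability issues

### A. The quartic family

Let $\rho=\rho_m+\Lambda>0$, $w=(p_m-\Lambda)/\rho$ and $\Omega=-\psi m'/m$. From (4), (5) and (9),

$$
\mathcal G_T=m,\quad \mathcal F_T=F,\quad \rho=3H^2m(1-\Omega),\quad \psi J=3H^2m\,\Omega,\quad\Theta=Hm(1-\Omega).
$$

Thus $\Omega$ is the fractional density of the scalar. The last equation in (4) and the conservation of $\rho$ give

$$
\frac{H_N}H+\alpha_M=-\frac32\big[1+w(1-\Omega)\big],\qquad \frac{\Omega_N}{1-\Omega}=3(1+w)+\frac{2H_N}{H}+\alpha_M .
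$$

Equation (6) takes the form

$$
\mathcal F_S=\frac m{1-\Omega}\Big[1+\alpha_M-\frac{H_N}H+\frac{\Omega_N}{1-\Omega}-\frac32(1+w)\Big]-m(1+\alpha_T).
$$

Combining these relations, and evaluating (5), we obtain

$$
\mathcal F_S=\frac m{1-\Omega}\Big[\alpha_M+\Omega\Big(1+\frac{3w}2\Big)-(1-\Omega)\alpha_T\Big],\qquad \mathcal G_S=\frac32\,m\psi^2\Big(\frac J\rho\Big)'.\tag{12}
$$

Here $J/\rho=-m'/(m+\psi m')$ is a function of $\psi$ alone. It evolves according to $(J/\rho)_N=3w\,J/\rho$, while $\alpha_M=-\Omega\,\psi_N/\psi$.

As a check, take $F=1+k\psi^2$ with $|k|\psi^2\ll1$. Then $\alpha_T=\Omega$, $J/\rho\simeq2k\psi$ and $\alpha_M\simeq-3w\Omega$, so $c_s^2\simeq-w$. This reproduces the value $-1/3$ found in [4,5].

The same instability affects every member of the family that is exactly cold. On pressureless solutions $J/\rho$ is constant, so $\psi$ is constant and $\alpha_M=0$. Requiring $c_s^2=0$ on these solutions throughout $I$ gives $(1-\Omega)\alpha_T=\Omega$, that is $F(m+\psi m')=m^2$. By (9) this is $\psi(F^2)''=(F^2)'$, so $F^2=k_0+k_1\psi^2$.

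For this function $J/\rho=k_1\psi/k_0$. It follows that $\alpha_M=-3w\Omega$ and $\mathcal G_S=\frac32m\Omega/(1-\Omega)$, and hence

$$
c_s^2=-w\tag{13}
$$

exactly, for any matter content. Such a theory is unstable in the radiation era. Arbitrary $F$ is treated in Section VI.

### B. The pole family

We now prove the following. *Consider a solution of (10) with $J\ne0$, containing radiation and baryons, and with $\psi\in I$ for all $0<a\le1$. Then the conditions (7) fail at arbitrarily small $a$.*

Radiation dominates (11) as $a\to0$, so $M^2>0$, and we choose units with $M=1$. Define

$$
u=\frac H\nu,\qquad \delta=\frac{f_2}{3\nu}+\frac{f_3H}{\nu^2}.
$$

Then $\ell_{\psi\psi}=6\delta u^2$, $\ell_{\psi H}=-6\delta u$ and $\ell_{HH}=-6(1-\delta)$. Consequently

$$
J=f_0-f_2u^2-2f_3u^3,\quad \mathcal G_T=1-\delta,\quad\Theta=H\Big(1+\frac{c\,\delta}\nu\Big),\quad\mathcal G_S=\frac{3\mathcal G_T\,\delta\,\psi^2u^2}{\Theta^2}.\tag{14}
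$$

Suppose that (7) holds for all small $a$. By (14), $0<\delta<1$.

The function $a^2H$ is analytic and nonzero at $a=0$. Solving $J\propto a^{-3}$ for $u$ shows that the same is true of $au$ if $f_3\ne0$, and of $a^{3/2}u$ if $f_3=0$. Hence $\nu$ is $a^{-1}$ or $a^{-1/2}$, respectively, times a nonzero analytic function, and the expansions below may be differentiated. Since $\psi>0$, we have $\psi\to+\infty$.

In both cases $\Theta/H=1+O(a)$, $H_N/H=-2+O(a)$ and $(\rho_m+p_m)/2H^2=2+O(a)$. Equation (6) then gives

$$
\mathcal F_S+\mathcal F_T=\mathcal G_T^2+2\mathcal G_T(\mathcal G_T)_N+O(a),\tag{15}
$$

which is bounded. On the other hand, $F=2G_4$ solves $F-\psi F'=1-f_2/3\nu$, so

$$
F=\kappa\psi+1-\frac{f_2}{6\psi}+O(\psi^{-2})
$$

for some constant $\kappa$. The difference $\mathcal F_T-F=-f_3H\psi_N/(\nu^2\psi)$ is bounded. If $\kappa\ne0$, one of $\mathcal F_S$ and $\mathcal F_T$ would therefore tend to $-\infty$. So $\kappa=0$, and two cases remain.

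(i) If $f_3\ne0$, then $\delta\to\delta_0=\lim f_3H/\nu^2$, which is nonzero and hence lies in $(0,1]$. Also $\delta_N\to0$ and $\psi_N/\psi\to-1$. Thus $\mathcal F_T\to1+\delta_0$ and

$$
\mathcal F_S\to(1-\delta_0)^2-(1+\delta_0)=-\delta_0(3-\delta_0)<0 .
$$

(ii) If $f_3=0$, then $\delta$ is of exact order $a^{1/2}$ and $\delta_N=\delta/2+O(a)$. The sum (15) equals $1-3\delta+O(a)$, while $\mathcal F_T=1-\delta/2+O(a)$. Thus

$$
\mathcal F_S=-\tfrac52\,\delta+O(a)<0 .
$$

Both cases contradict (7), which proves the statement. No bound on $c_T$ was used.

A solution may instead leave the domain of the action at a finite $a$, for instance by reaching $X=0$. That point is singular. Functions $G_4$ and $G_5$ that are smooth at $X=0$ give $l_2'(0)=l_3(0)=0$, which (10) does not satisfy.

### C. A model that is stable below the Planck temperature

The previous argument does not say how early the instability occurs. Consider the theory

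$$
G_2=-\Lambda\psi,\qquad G_4=\frac12\Big[1-\epsilon^2+\epsilon^2\,\psi\ln\frac{\psi}{1-\psi}\Big],\qquad G_3=G_5=0,\tag{16}
$$

where $\psi=\sqrt{2X}\in(0,1)$, $\Lambda>0$ and $0<\epsilon<1/4$. The term $G_2$ is of cuscuton type [16].

Writing $y=1-\psi$, we find $m=F-\psi F'=1-\epsilon^2/y$. This is (10) with $M=c=1$, $f_0=-\Lambda$, $f_2=-3\epsilon^2$ and $f_3=0$. The background is therefore exactly $\Lambda$CDM, with $\rho_c=J=3\epsilon^2H^2/y^2-\Lambda$.

Take $\rho_c>0$, $\rho_m>0$ and $0\le w_m\equiv p_m/\rho_m\le1/3$. Let

$$
b=\frac{\rho_c+\Lambda}{3H^2}=1-\frac{\rho_m}{3H^2}\in(0,1)
$$

be the fractional density of the dark sector. By (14), the solution and its coefficients are

$$
y=\frac\epsilon{\sqrt b},\qquad\mathcal G_T=m=1-by,\qquad\Theta=H(1-b),\qquad\mathcal G_S=\frac{3mb\,\psi^2}{y(1-b)^2}.\tag{17}
$$

Define $\chi=b_N/(1-b)$. The conservation of $\rho_m$ and (11) give

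$$
\chi=3(1+w_m)+\frac{2H_N}H=3(1+w_m)\,b-\frac{\rho_c}{H^2}.
$$

Since $0<\rho_c/3H^2<b$, it follows that

$$
3w_m\le\chi/b\le4.\tag{18}
$$

In particular $b$ never decreases. With these relations (6) reduces to

$$
\mathcal F_S=\frac{m^2}{1-b}\Big[1+\frac\chi2+\frac{2m_N}m\Big]-F,\qquad m_N=-\frac12\,y(1-b)\chi .
$$

Next set $\eta=y[\psi\ln(\psi/y)-1]$. Using $\epsilon^2=by^2$, we have $F-m=by(1+\eta)$ and $F-m^2=by(1+\eta+m)$. We arrive at the exact expressions

$$
\alpha_T=\frac{by(1+\eta)}m,\qquad c_s^2=\frac{m\,y\,(1-b)}{3\psi^2}\,\Pi,\tag{19}
$$

$$
\Pi=1+\frac\chi b\Big[\frac12-\frac{y(1-b)}m\Big]-\frac{y(1-b)(1+\eta+m)}{m^2}.\tag{20}
$$

Suppose now that $b\ge16\epsilon^2$, that is $y\le1/4$. Then $3/4\le m<1$ and $1-b\le m$. Moreover $-1/4\le\eta\le1/2$, because $0\le y\psi\ln(\psi/y)\le y\ln(1/y)\le1/e$.

By (18), the second term in (20) lies between $0$ and $2$. The term subtracted from it lies between $0$ and $\frac14\cdot\frac52\cdot\frac43=\frac56$. Hence $1/6\le\Pi\le3$.

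We conclude that *from the time when $b=16\epsilon^2$ to the infinite future, the model satisfies all the conditions (7), and*

$$
0<c_s^2\le\frac{2\epsilon}{\sqrt b},\qquad 0<\alpha_T\le2\epsilon\sqrt b .\tag{21}
$$

The failure required by Section IV B occurs earlier. As $y\to1$ we have $m\to1-b$ and $\eta\to-1$, so $\Pi\to-\chi/2b$. This is negative in the radiation era, and $c_s^2\to-\infty$.

## V. Analysis of the perturbations

A small sound speed does not by itself guarantee the clustering of cold dark matter [7]. We therefore compare the full linear system of (16) with that of $\Lambda$CDM.

In the gauge $\phi=t$ the lapse is $\mathcal N=1/\psi$, and the action takes the form [17]

$$
S=\int dt\,d^3x\,\mathcal N\sqrt h\,\Big[\frac m2\,(K_{ij}K^{ij}-K^2)+\frac F2\,{}^{(3)}\!R-\Lambda\psi\Big]+S_m .\tag{22}
$$

Let $\mathcal K_{ij}=mK_{ij}$ and $\mathcal T=\frac12(\mathcal K^2-\mathcal K_{ij}\mathcal K^{ij})$. The canonical momentum is $\frac12\sqrt h\,(\mathcal K^{ij}-\mathcal Kh^{ij})$, so the momentum constraint is that of general relativity with $\mathcal K_{ij}$ in place of $K_{ij}$. At zero shift, the gravitational Hamiltonian density is

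$$
\mathcal H=\sqrt h\,\Big[-\frac{\mathcal N}m\,\mathcal T-\frac{\mathcal NF}2\,{}^{(3)}\!R+\Lambda\Big].\tag{23}
$$

We introduce $z=y/\epsilon$, so that $m=1-\epsilon/z$. We have $\partial_{\mathcal N}(\mathcal NF)=m$ and $\partial_{\mathcal N}(\mathcal N/m)=(1-z^{-2})/m^2$. The lapse equation is therefore algebraic in $z$:

$$
\Big(1-\frac1{z^2}\Big)\frac{\mathcal T}{m^2}+\frac m2\,{}^{(3)}\!R=\rho_m ,\tag{24}
$$

where $\rho_m$ is measured by the normal observers. The evolution equations of gravity and matter involve the lapse only through the three functions

$$
\mathcal N=\frac1{1-\epsilon z},\qquad \frac{\mathcal N}m=\frac1{(1-\epsilon z)(1-\epsilon/z)},\qquad \mathcal NF=\frac{1-\epsilon^2}{1-\epsilon z}+\epsilon^2\ln\frac{1-\epsilon z}{\epsilon z}\tag{25}
$$

and their spatial derivatives. For $z$ in a compact subset of $(0,\infty)$, each function is $1+O(\epsilon)$ and has $z$-derivative $O(\epsilon)$.

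At $\epsilon=0$ we thus obtain the Einstein evolution equations with cosmological constant and unit lapse, together with the momentum constraint. Equation (24) becomes

$$
\mathcal T+\tfrac12{}^{(3)}\!R=\rho_m+\Lambda+\rho_c,\qquad\rho_c=\mathcal T/z^2-\Lambda .
$$

These are Einstein's equations with an additional irrotational dust at rest in the chosen coordinates, whose conservation follows from the Bianchi identity. This is the familiar mechanism of dark matter as an integration constant [10]. What we need is that the limit is regular.

Fix an interval $0<a_1\le a\le a_2$ and a bounded range of wavenumbers $k$. Let $V$ collect the Fourier amplitudes of $\delta h_{ij}/a^2$, $\delta\mathcal K^i{}_j$ and the matter variables. For the latter we take any finite set of fluid variables or multipoles in the normal frame, as in a Boltzmann code.

The background functions $H(a)$, $\rho_m(a)$ and $z(a)=b^{-1/2}$ do not depend on $\epsilon$. On the background, the $z$-derivative of the left-hand side of (24) is

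$$
\frac{2\psi\,\mathcal T}{z^3m^3}=\frac{6\psi H^2}{z^3m},
$$

which stays away from zero as $\epsilon\to0$. The linearisation of (24) therefore expresses $\delta z$ as a linear function of $V$ with uniformly bounded coefficients. By (25), the linear system is

$$
V_N=\big[A_0(a,k)+O(\epsilon)\big]V,
$$

where $A_0$ is the evolution matrix of $\Lambda$CDM in the synchronous gauge comoving with dark matter.

The linearised momentum constraint contains no $\epsilon$, so the two theories admit the same initial data. For equal data at $a_1$ and small $\epsilon$, Grönwall's inequality gives

$$
|V_\epsilon(a)-V_{\Lambda{\rm CDM}}(a)|\le C\,\epsilon\,|V(a_1)|,\tag{26}
$$

where $C$ depends on the chosen ranges of $a$ and $k$ but not on $\epsilon$.

The same estimate holds for the dark matter perturbation, since the linearisation of $\mathcal T+\frac12{}^{(3)}\!R-\rho_m$ is a linear function of $V$. Thus *all linear transfer functions, including those that determine the CMB and matter spectra, converge to those of $\Lambda$CDM at rate $O(\epsilon)$ on these ranges.*

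## VI. Bounds on the speed of gravitational waves

We first return to the quartic family with arbitrary $F$. We differentiate $F=m(1+\alpha_T)$ with respect to $N$, and use $\psi F'=m\alpha_T$ and $\alpha_M=-\Omega\psi_N/\psi$. This gives

$$
(\alpha_T)_N=-\alpha_M\Big(1+\alpha_T+\frac{\alpha_T}\Omega\Big).\tag{27}
$$

A nearly constant, small $\alpha_T$ therefore forces a nearly constant Planck mass. By (12), however, stability requires a running Planck mass once $w<-2/3$.

To make this quantitative, consider a stable solution on an interval of length $\Delta N$ where $0<\Omega<1$ and $w\ge-1$. Define

$$
\theta=\inf\,\Omega\Big(-\frac{3w}2-1\Big),\qquad\tau=\sup|\alpha_T|,
$$

and assume $\theta>0$. Note that $\theta\le\Omega/2$.

If $\tau\le\theta/2$, then $\mathcal F_S\ge0$ and (12) give $\alpha_M\ge\theta-\tau\ge\theta/2$. The bracket in (27) is at least $1-2\tau/\Omega\ge1/2$. Hence $(\alpha_T)_N\le-\theta/4$ throughout the interval, and $2\tau\ge\theta\,\Delta N/4$. In all cases, and *for every function $G_4(X)$*,

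$$
\sup|\alpha_T|\ \ge\ \theta\,\min\Big(\frac12,\frac{\Delta N}8\Big).\tag{28}
$$

If the scalar is the dark matter, the present densities [18] give $\Omega\simeq0.26$ and $w\simeq-0.93$, so $\theta\simeq0.1$. Over the path of GW170817, $\Delta N\simeq0.01$, and (28) yields $\sup|\alpha_T|\gtrsim10^{-4}$. This is eleven orders of magnitude above the bound $|\alpha_T|\lesssim10^{-15}$ used in [3,5]. The measurement constrains an average along the path, so the only escape is a zero of $\alpha_T$ tuned to cancel the delay of this particular event.

For the model (16) the situation is different. By (21), the bound is satisfied throughout the epoch $b\ge16\epsilon^2$ if

$$
\epsilon\le5\times10^{-16}.\tag{29}
$$

After matter–radiation equality we then have $c_s^2\lesssim2\times10^{-15}$.

In an adiabatic radiation era with temperature $T$ and entropy density $s$, we have $b\simeq4\rho_c/(3sT)$. The observed abundance corresponds to $\rho_c/s\simeq0.44$ eV [18]. The condition $b\ge16\epsilon^2$ therefore holds for

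$$
T\lesssim\frac{0.036\ {\rm eV}}{\epsilon^2}.\tag{30}
$$

Under (29), the right-hand side exceeds $10^{20}$ GeV. The bound on $c_T$ thus places the unavoidable instability above the Planck temperature, where the classical action has no predictive value.

## VII. Conclusions

We have classified the shift-symmetric Horndeski theories that mimic dust exactly. With the observed densities, none of them is both stable back to $a=0$ and compatible with $|\alpha_T|\lesssim10^{-15}$ at late times. The two families that admit a radiation era fail in different ways. The quartic family, which contains the coupling tested in [5], fails today. The pole family must fail at some early time, which can be made arbitrarily early.

The theory (16) exploits this second possibility. It has the $\Lambda$CDM background exactly, satisfies the stability conditions over the whole sub-Planckian history, and reduces to $\Lambda$CDM at linear order as $\epsilon\to0$. It lies outside the class of [7] because $G_2$ is not constant. That change is necessary: with $G_2=-\Lambda$ the same $G_4$ belongs to the quartic family and is subject to (28).

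The results have definite limits. The classification concerns exact mimickers on flat backgrounds, and does not restrict approximate ones such as [8,9]. The estimate (26) proves convergence, but we have not evaluated its constant.

Like the tests in [5], our positive result concerns only the background and linear perturbations. The background of (16) lies close to a singularity of $G_4$, and we have not studied strong coupling or radiative stability. In addition, the expansion of Section V requires $K^2>K_{ij}K^{ij}$. This can fail in collapsing regions and in intense gravitational waves, which are known to destabilise other derivative couplings [19]. Whether the model can describe haloes and pass local tests remains open.

## Appendix: Solution of the mimicking condition

The coefficients of $H^0,\dots,H^6$ in (8) vanish if and only if

$$
\begin{aligned}
&\text{(A0)}\quad l_0l_0''=0, &&\text{(A1)}\quad (l_0l_1')'=0,\\
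&\text{(A2)}\quad l_0l_2''+2l_0'l_2'+\tfrac12l_1'^2=0, &&\text{(A3)}\quad l_0l_3''+l_0''l_3+3l_0'l_3'+l_1'l_2'=0,\\
&\text{(A4)}\quad (l_3l_1')'=0, &&\text{(A5)}\quad l_3l_2''=l_2'l_3',\\
&\text{(A6)}\quad l_3l_3''=\tfrac32l_3'^2 .
\end{aligned}
$$

By (A0), $l_0''$ vanishes wherever $l_0\ne0$. It also vanishes in the interior of the zero set of $l_0$. By continuity, $l_0$ is affine on $I$.

Where $l_3\ne0$, (A6) is equivalent to $(|l_3|^{-1/2})''=0$. The inverse square of an affine function cannot tend to zero at a finite point. Hence either $l_3\equiv0$, or $l_3=\pm L^{-2}$ on all of $I$ with $L$ affine.

We next show that $l_1'=0$. If $l_0\equiv0$, this is (A2). Otherwise (A1) says that $l_0l_1'$ is constant. Suppose that this constant is nonzero. Then (A4) makes $l_3$ a constant multiple of $l_0$, so $l_3''=0$, and (A6) gives $l_3'=0$. Now (A3) gives $l_2'=0$ and (A2) gives $l_1'=0$, a contradiction. The constant therefore vanishes, and $l_1'=0$ because $l_0$ has at most one zero. Thus $G_3$ is constant, and $a^3l_1H$ is a total derivative.

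Four cases remain.

(i) If $l_0\equiv l_3\equiv0$, then $l_2$ is unrestricted. This is family (A).

(ii) If $l_3$ is not constant, then $l_3=f_3/\nu^2$ with $f_3\neq0$. By (A5), $l_2'$ is a constant multiple of $l_3$, so $l_2=-3M^2+f_2/\nu$. Equation (A3) reduces to $l_0=\nu l_0'$, so $l_0=f_0\nu$. This is family (B).

(iii) If $l_3\equiv0$ and $l_0$ is not constant, write $l_0=f_0\nu$. Then (A2) says that $\nu^2l_2'$ is constant. This is family (B) with $f_3=0$.

(iv) Otherwise either $l_3$ is a nonzero constant, or $l_3\equiv0$ and $l_0$ is a nonzero constant. Then $l_2''=0$, by (A5) or (A2) respectively. Hence $\ell_{\psi\psi}=0$ and $\Delta=-4H^2l_2'^2$, so $l_2'\ne0$. Finally (A2) gives $l_0'=0$. This is family (C).

In family (B) one has $\Delta=-36M^2u^2\delta$, with $u$ and $\delta$ as in Section IV B. So $\Delta\neq0$ requires $M^2\ne0$ and $(f_2,f_3)\ne(0,0)$. Direct substitution shows that each of the three families satisfies (A0)–(A6), which completes the classification.

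## References

[1] B. P. Abbott *et al.*, Astrophys. J. Lett. **848** (2017) L13.

[2] G. W. Horndeski, Int. J. Theor. Phys. **10** (1974) 363.

[3] P. Creminelli and F. Vernizzi, Phys. Rev. Lett. **119** (2017) 251302; J. M. Ezquiaga and M. Zumalacárregui, *ibid.* 251304; T. Baker *et al.*, *ibid.* 251301.

[4] M. Rinaldi, Phys. Dark Univ. **16** (2017) 14.

[5] A. Casalino and M. Rinaldi, arXiv:1807.01995.

[6] A. A. Starobinsky, S. V. Sushkov and M. S. Volkov, arXiv:1604.06085; R. I. Kamalitdinov and S. V. Sushkov, arXiv:2605.13732.

[7] A. Diez-Tejedor, F. Flores and G. Niz, Phys. Rev. D **97** (2018) 123524.

[8] R. J. Scherrer, Phys. Rev. Lett. **93** (2004) 011301.

[9] G. Koutsoumbas, K. Ntrekis, E. Papantonopoulos and E. N. Saridakis, arXiv:1704.08640.

[10] S. Mukohyama, Phys. Rev. D **80** (2009) 064005; E. A. Lim, I. Sawicki and A. Vikman, JCAP **05** (2010) 012; A. H. Chamseddine and V. Mukhanov, JHEP **11** (2013) 135; J. de Cruz Pérez and A. L. Maroto, arXiv:2504.02541.

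[11] E. V. Linder, arXiv:2104.14560.

[12] T. Kobayashi, M. Yamaguchi and J. Yokoyama, Prog. Theor. Phys. **126** (2011) 511.

[13] A. De Felice and S. Tsujikawa, JCAP **02** (2012) 007; E. Bellini and I. Sawicki, JCAP **07** (2014) 050.

[14] C. Charmousis, E. J. Copeland, A. Padilla and P. M. Saffin, arXiv:1112.4866.

[15] A. Iyonaga, K. Takahashi and T. Kobayashi, arXiv:1809.10935.

[16] N. Afshordi, D. J. H. Chung and G. Geshnizjani, Phys. Rev. D **75** (2007) 083513.

[17] J. Gleyzes, D. Langlois, F. Piazza and F. Vernizzi, JCAP **08** (2013) 025.

[18] N. Aghanim *et al.* (Planck Collaboration), Astron. Astrophys. **641** (2020) A6.

[19] P. Creminelli, G. Tambalo, F. Vernizzi and V. Yingcharoenrat, JCAP **05** (2020) 002.
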